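\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=440pt,top=27mm,bottom=27mm]{geometry}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title{The Karpelevi\v{c} theorem for stochastic matrices\\ with short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Karpelevi\v{c} theorem locates the eigenvalues of a stochastic matrix in terms of its order. We replace the order by the cycle structure. The Karpelevi\v{c} region of order $n$ contains the spectrum of every stochastic matrix, however large, in which disjoint cycles cover at most $n$ states. If only the individual cycles are required to have length at most $n$, the region grows, and we determine it exactly. Its boundary consists of two line segments and of algebraic arcs over the remaining Farey intervals. The interior points of these arcs are approached but never attained. The proof uses invariant sectors in place of invariant polygons, and it gives the boundary radius for every finite set of permitted cycle lengths. We also estimate the distance from the new boundary to the unit circle, with a uniform relative error.
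\end{abstract}

\section{The boundary theorem}

Let $P$ be a row-stochastic matrix of any finite order. Its digraph has an arrow $i\to j$ when $P_{ij}>0$. Cycles are directed and simple, and a loop has length one. Write $c(P)$ for the length of a longest cycle and $d(P)$ for the largest number of states covered by pairwise disjoint cycles. Then $c(P)\le d(P)$, and $d(P)$ is at most the order of $P$. The order can be arbitrarily large while $d(P)$ stays fixed.

Let $\Theta_n$ be the set of eigenvalues of stochastic matrices of order $n$. For $n\ge3$, take consecutive fractions $p/q<r/s$ among the reduced fractions in $[0,1/2]$ with denominator at most $n$. Thus $rq-ps=1$ and $q+s>n$. For $2\pi p/q<\theta<2\pi r/s$, put
\begin{equation}\label{eq:AB}
 A=q\theta-2\pi p,\qquad B=2\pi r-s\theta,\qquad\text{so that}\quad sA+qB=2\pi .
\end{equation}
Karpelevi\v{c}'s theorem \cite{Karp,Ito}, in the form given in \cite{KLS,VG}, says that $\rho e^{i\theta}\in\Theta_n$ for $\rho\ge0$ exactly when $\rho\le K_n(\theta)$. If $q<s$ and $m=\lfloor n/q\rfloor$, the radius $K=K_n(\theta)$ is the solution in $(0,1)$ of
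\[
 K^{s/m}\sin A+K^q\sin(B/m)=\sin(A+B/m).
\]
If $q>s$, one interchanges $(q,A)$ and $(s,B)$. Our first result gives the same conclusion under a weaker hypothesis.

\begin{theorem}[Disjoint cycles]\label{thm:cover}
Let $n\ge2$. The eigenvalues of the stochastic matrices $P$ of all orders with $d(P)\le n$ form exactly the region $\Theta_n$.
\end{theorem}

It is natural to ask for the same statement with $c(P)$ in place of $d(P)$. Let $\Omega_n\supseteq\Theta_n$ be the set of eigenvalues of stochastic matrices of all orders with $c(P)\le n$. The next theorem shows that Karpelevi\v{c}'s bound persists only on the two arcs that meet at $1$, and gives its sharp replacement on every other arc.

\begin{theorem}[Longest cycle]\label{thm:main}
Let $n\ge3$, use the notation \eqref{eq:AB}, and let $\rho\ge0$.

\textup{(a)} If $p=0$, then $\rho e^{i\theta}\in\Omega_n$ if and only if
\[
 \rho\le L_n(\theta):=\frac{\cos(\pi/n)}{\cos(\theta-\pi/n)}=K_n(\theta).
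\]

\textup{(b)} If $p\ne0$, the system
\begin{equation}\label{eq:system}
\begin{gathered}
 (s-1)\varphi+\chi-sX=B,\qquad qY-\varphi-(q-1)\chi=A,\\
 L^s\sin^{s-1}\!\varphi\,\sin\chi=\sin^s\!X,\qquad
 L^q\sin\varphi\,\sin^{q-1}\!\chi=\sin^q\!Y,\\
 \sin(\chi-X)\sin(Y-\varphi)=(q-1)(s-1)\sin(\varphi-X)\sin(Y-\chi)
\end{gathered}
\end{equation}
has exactly one solution with $L>0$ and $0<X<\varphi<\chi<Y<\pi$. Put $L_n(\theta)=L$. Then $K_n(\theta)<L_n(\theta)<1$, and
\[
 \rho e^{i\theta}\in\Omega_n\quad\Longleftrightarrow\quad \rho<L_n(\theta).
\]

When $e^{i\theta}$ is a root of unity of order at most $n$, the set $\Omega_n$ meets its ray in the segment $[0,e^{i\theta}]$; put $L_n(\theta)=1$ there. The function $L_n$ is continuous on $[0,\pi]$. The curve $L_n(\theta)e^{i\theta}$ and its mirror image in the real axis form the boundary of $\Omega_n$.
\end{theorem}

The arcs in (b) have a polynomial description analogous to Ito's. Each of their interior points $z$ satisfies
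\begin{equation}\label{eq:ito}
 z^s(1-\alpha\tau)^s=(1-\alpha)^s\tau,\qquad
 z^q(\tau-\beta)^q=(1-\beta)^q\tau^{q-1},\qquad
 \alpha\beta=\frac1{(q-1)(s-1)},
\end{equation}
for some $\alpha,\beta\in(0,1)$ and $\tau\in\C\setminus\{0\}$. The case $n=2$ is known: all eigenvalues are then real \cite{KS}, so $\Omega_2=[-1,1]$.

\subsection*{The intermediate sector}

For a finite set $\Lambda$ of positive integers, let $\Omega(\Lambda)$ be the set of eigenvalues of stochastic matrices all of whose cycle lengths belong to $\Lambda$. Thus $\Omega_n=\Omega(\{1,\ldots,n\})$.

Two angles $0<\varphi\le\chi<\pi$ determine a sector
\[
 S(\varphi,\chi)=\{te^{iu}:t\ge0,\ \chi-\pi\le u\le\varphi\}.
\]
Throughout, $\sigma=\chi-\varphi$; the sector is a half-plane when $\sigma=0$. We call $S=S(\varphi,\chi)$ \emph{invariant} for $z\ne0$ if
\begin{equation}\label{eq:invariant}
 \frac{z^{-k}}{g_1\cdots g_{k-1}}\in1-S
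 \qquad\text{for all }k\in\Lambda\text{ and }g_1,\ldots,g_{k-1}\in1+S .
\end{equation}
An invariant polygon certifies that $z$ is an eigenvalue. An invariant sector with $\sigma>0$ will certify that it is not.

Condition \eqref{eq:invariant} can be made explicit. For $T\ge0$ define
\[
 F_k(T;\varphi,\chi)=
 \begin{cases}
 \bigl(\sin(\chi-T)/\sin\chi\bigr)^{1/k},&T\le\sigma,\\[4pt]
 \dfrac{\sin\bigl(\varphi-(T-\sigma)/k\bigr)}{(\sin\varphi)^{1-1/k}(\sin\chi)^{1/k}},&\sigma\le T\le\sigma+k\varphi,\\[10pt]
 0,&T\ge\sigma+k\varphi,
 \end{cases}
\]
and put $F_k(-T;\varphi,\chi)=F_k(T;\pi-\chi,\pi-\varphi)$. These functions are continuous and vanish for $|T|\ge k\pi$. Hence
\[
 M(\theta;\varphi,\chi)=\max\{F_k(T;\varphi,\chi):k\in\Lambda,\ T\equiv-k\theta\!\!\pmod{2\pi}\}
\]
is continuous. Let $L_\Lambda(\theta)$ be its infimum over $0<\varphi\le\chi<\pi$.

\begin{theorem}[Prescribed cycle lengths]\label{thm:lengths}
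Let $\Lambda$ be finite with $\max\Lambda\ge3$, and let $z=\rho e^{i\theta}$ with $0<\rho<1$. If $e^{ik\theta}=-1$ for every $k\in\Lambda$, then $z\notin\Omega(\Lambda)$. On every other ray,
\[
 \rho<L_\Lambda(\theta)\ \Longrightarrow\ z\in\Omega(\Lambda),\qquad
 \rho>L_\Lambda(\theta)\ \Longrightarrow\ z\notin\Omega(\Lambda).
\]
\end{theorem}

\subsection*{Relation to earlier work}

Dmitriev and Dynkin \cite{DD} introduced invariant polygons and found the part of $\partial\Theta_n$ next to $1$. Karpelevi\v{c} \cite{Karp} found the whole boundary, and Ito \cite{Ito} simplified its description. The radial equation is due to Kirkland, Laffey, and \v{S}migoc \cite{KLS}. Verbeken and Ginis \cite{VG} recently gave a self-contained proof, together with uniform asymptotics for $1-K_n$. They name matrices with sparse support as a setting for further work. Exact regions are known for several particular patterns, including Leslie matrices \cite{Leslie}, a cycle with loops \cite{VGcycle}, and a family with two random states \cite{VGtwo}. There are also recent results on partly Toeplitz matrices \cite{VGToeplitz} and on doubly stochastic matrices \cite{VGdoubly}. In each of these works the order is part of the data.

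The closest predecessor of Theorem~\ref{thm:main} is the theorem of Kellogg and Stephens \cite{KS}. They showed that the Dmitriev--Dynkin inequality
\[
 \operatorname{Re}z+|\operatorname{Im}z|\tan(\pi/n)\le1
\]
requires only $c(P)\le n$. Part (a) is their result, and we recover it along the way. Further inclusion regions in terms of cycle lengths were studied by Johnson \cite{Johnson} and by Johnson, Kellogg, and Stephens \cite{JKS}. A convex inclusion region must contain the convex hull of the roots of unity of order at most $n$. The arcs in (b) lie strictly inside that hull. We know of no earlier determination of $\Omega_n$ for any $n\ge3$.

The mere inequality $\Omega_n\ne\Theta_n$ is easy to see and is not claimed as new. Attach a $2$-cycle at each state of a $3$-cycle, and give both choices at these states probability $1/2$. The roots of $2z^2-e^{2\pi i/3}z-1$ are then eigenvalues. One of them is approximately $-0.81+0.26i$, whereas nonreal points of $\Theta_3$ have real part at least $-1/2$.

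Several of our tools are borrowed. Trapping ratios of graph polynomials in a region preserved by a deletion recursion goes back to Heilmann and Lieb \cite{HL}. The passage from a graph to a tree-like graph with the same recursion appears in the work of Godsil \cite{Godsil} and of Scott and Sokal \cite{ScottSokal}, and the corresponding expansion for determinants belongs to the theory of heaps of cycles \cite{Viennot}. Invariant sets are used to study zeros of independence polynomials in \cite{BCSV}. Jensen's inequality for $-\log\sin$ is used here as in \cite{VGcycle,VG}. The shift of exponents in Section~\ref{sec:cover} resembles the retiming of circuits \cite{LS}.

\subsection*{Proof strategy and consequences}

For Theorem~\ref{thm:cover}, duality for the assignment problem tells us how far to follow each eigenvector coordinate backwards under multiplication by the eigenvalue. The resulting invariant polygon has at most $d(P)$ vertices. Karpelevi\v{c}'s theorem enters only as the description of $\Theta_n$.

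The other proofs are independent of that theorem. Section~\ref{sec:sectors} expands $\det(I-P/z)$ along the cycles through one state. After normalization by the same determinants at $z=1$, all ratios in this expansion stay in an invariant sector, so the determinant cannot vanish. Conversely, if $z$ is never an eigenvalue, gluing cycles together produces an invariant sector. Section~\ref{sec:modulus} turns invariance into the inequality $\rho\ge M$. Section~\ref{sec:farey} shows that only the two Farey denominators matter and finds the best sector. Section~\ref{sec:asymptotic} estimates $L_n$.

Two questions are left open. For general $\Lambda$ we do not decide whether the radius $L_\Lambda(\theta)$ itself is attained. We also do not determine the region under the simultaneous conditions $c(P)\le n$ and $d(P)\le N$ for $n<N<\infty$; our results place it in $\Omega_n\cap\Theta_N$.

\section{Disjoint cycles and invariant polygons}\label{sec:cover}

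We use three standard facts. First, if $Pv=zv$ with $v\ne0$ and $|z|=1$, then $z^k=1$ for the length $k$ of some cycle. Indeed, when $|v_i|$ is maximal, every arrow $i\to j$ has $v_j=zv_i$, and following arrows eventually closes a cycle.

Second, suppose a polygon with at most $n$ vertices is mapped into itself by multiplication by $z$. Then $z\in\Theta_n$: write the image of each vertex as a convex combination of the vertices, and pad the resulting matrix with an identity block. In particular, $\Theta_n$ contains $[-1,1]$ for $n\ge2$, and it contains the convex hull of the $k$th roots of unity for each $k\le n$.

Third, we use Egerv\'ary's theorem \cite[Chapter~17]{Schrijver}. Suppose a bipartite graph has a perfect matching and integer edge weights $w_{ij}$. Then there are integers $a_i,b_j$ such that $a_i+b_j\ge w_{ij}$ on every edge and $\sum a_i+\sum b_j$ equals the largest weight of a perfect matching.

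\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Matrices of order $n$ have $d(P)\le n$, so all of $\Theta_n$ occurs. Conversely, let $d(P)\le n$ and $Pv=zv$ with $v\ne0$. By the first two facts, we may assume that $z$ is nonreal and $|z|<1$.

Form a bipartite graph on two copies of the states. Each arrow $i\to j$ gives an edge $(i,j)$ of weight one, and each state $i$ without a loop gives an edge $(i,i)$ of weight zero. Perfect matchings correspond to families of disjoint cycles, and the weight of a matching is the number of states covered. We therefore obtain integers with
\[
 a_i+b_j\ge1\quad\text{if }P_{ij}>0,\qquad a_i+b_i\ge0,\qquad
 \sum_i(a_i+b_i)=d(P).
\]
Put
\[
 Z=\{z^ev_j:\ j\text{ a state},\ e\in\mathbb Z,\ e\ge-b_j\},\qquad Q=\conv(Z\cup\{0\}).
\]
The set $Z\cup\{0\}$ is compact, so $Q$ is compact, and $zQ\subseteq Q$. Since $z$ is nonreal, the forward orbit of a nonzero point lies in no closed half-plane bounded by a line through zero. Hence zero is interior to $Q$, and every extreme point $y$ of $Q$ belongs to $Z$.

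Choose a representation $y=z^ev_i$ with $e\ge-b_i$ and with $e$ as small as possible. Suppose $e\ge a_i$. Then
\[
 y=\sum_jP_{ij}z^{e-1}v_j ,
\]
and $e-1\ge a_i-1\ge-b_j$ whenever $P_{ij}>0$. All points used in this convex combination lie in $Q$, so they all equal $y$. This contradicts the minimality of $e$. Thus $-b_i\le e<a_i$.

There are exactly $\sum_i(a_i+b_i)=d(P)$ such pairs $(i,e)$. So $Q$ is an invariant polygon with at most $n$ vertices, and $z\in\Theta_n$.
\end{proof}

\section{Cycle expansion and invariant sectors}\label{sec:sectors}

Fix $\Lambda$ and $z=\rho e^{i\theta}$ with $0<\rho<1$. For $0<\gamma<\pi$, define the real-linear functional
\[
 \ell_\gamma(\zeta)=\operatorname{Re}\zeta-\cot\gamma\,\operatorname{Im}\zeta,
 \qquad\text{so that}\quad
 \ell_\gamma(te^{iu})=t\,\frac{\sin(\gamma-u)}{\sin\gamma}.
\]
For $S=S(\varphi,\chi)$ we have
\begin{equation}\label{eq:halfplanes}
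 1+S=\{\ell_\varphi\ge1\}\cap\{\ell_\chi\ge1\},\qquad
 1-S=\{\ell_\varphi\le1\}\cap\{\ell_\chi\le1\}.
\end{equation}
In particular, $0\notin1+S$.

\subsection{An invariant sector excludes the eigenvalue}

\begin{proposition}\label{prop:exclude}
If $S=S(\varphi,\chi)$ is invariant for $z$ and $\varphi<\chi$, then $z\notin\Omega(\Lambda)$.
\end{proposition}
\begin{proof}
We first show that the quotient $\xi$ in \eqref{eq:invariant} never equals $1$. Suppose it does. Since $|z|<1$, some factor differs from $1$, say $g_1=1+\zeta$ with $\zeta\in S\setminus\{0\}$. Replace this factor by $1+t\zeta$ for $t>0$. The quotient becomes $\xi(t)=g_1/(1+t\zeta)\in1-S$, with $\xi(1)=1$ and $\xi'(1)\ne0$. By \eqref{eq:halfplanes}, both $\ell_\varphi(\xi(t))$ and $\ell_\chi(\xi(t))$ are maximal at $t=1$. Two independent functionals then vanish at $\xi'(1)$, which is impossible. Thus $1-\xi$ always lies in $S\setminus\{0\}$. This set is convex because $\varphi<\chi$.

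Let $P$ be stochastic with cycle lengths in $\Lambda$, and put $w=1/z$. Let $V$ be a strongly connected component of its digraph. For $U\subseteq V$, let $P_U$ be the principal submatrix on $U$, and set
\[
 D_U(t)=\det(I-tP_U),\qquad D_\varnothing=1.
\]
It suffices to prove $D_V(w)\ne0$ for every such $V$. The spectral radius of $P_V$ is at most one. By Perron--Frobenius, that of $P_U$ is less than one when $U\ne V$. Hence $D_V(1)\ge0$, and $D_U(1)>0$ for $U\ne V$. For $U\ne V$, put $N_U=D_U(w)/D_U(1)$.

Write $\wt(C)$ for the product of the entries along a cycle $C$. The Leibniz formula expresses $D_U(t)$ as the sum, over families of disjoint cycles in $U$, of $\prod_C(-\wt(C)t^{|C|})$. For $o\in U$ this gives
\begin{equation}\label{eq:expansion}
 D_U(t)=D_{U-o}(t)-\sum_{C\ni o}\wt(C)\,t^{|C|}D_{U-C}(t),
\end{equation}
where $C$ runs over the cycles in $U$ through $o$.

We prove by induction on $|U|$ that $D_U(w)\ne0$ and that, if $U\ne V$, then $N_U/N_{U-o}\in1+S$ for every $o\in U$. The empty set needs no argument. Let $o\in U$, and let $C$ be a cycle of length $k$ through $o$. Delete the other $k-1$ states of $C$ from $U-o$ one at a time. The induction hypothesis expresses $N_{U-o}/N_{U-C}$ as a product of $k-1$ elements of $1+S$. Therefore
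\[
 \xi_C:=w^k\,\frac{N_{U-C}}{N_{U-o}}\qquad\text{satisfies}\qquad 1-\xi_C\in S\setminus\{0\}.
\]
Put
\[
 b_C=\wt(C)\frac{D_{U-C}(1)}{D_{U-o}(1)}\ge0,\qquad b_0=\frac{D_U(1)}{D_{U-o}(1)}\ge0 .
\]
Equation \eqref{eq:expansion} at $t=1$ gives $b_0+\sum_Cb_C=1$. At $t=w$ it gives
\[
 \frac{D_U(w)}{D_{U-o}(w)}=1-\sum_Cb_C\xi_C=b_0+\sum_Cb_C(1-\xi_C).
\]
The right side is a convex combination of points of $S\setminus\{0\}$, so $D_U(w)\ne0$. If $U\ne V$, then $b_0>0$, and division by $b_0$ gives $N_U/N_{U-o}\in1+S$.
\end{proof}

\subsection{Stochastic realization}

\begin{proposition}\label{prop:realize}
Suppose $\max\Lambda\ge3$ and $e^{ik\theta}\ne-1$ for some $k\in\Lambda$. If $z\notin\Omega(\Lambda)$, then some sector $S(\varphi,\chi)$ with $0<\varphi\le\chi<\pi$ is invariant for $z$.
\end{proposition}
\begin{proof}
Call $\xi\in\C$ a \emph{return value} if there are a stochastic matrix $P$ with cycle lengths in $\Lambda$, a root state $o$, and a vector $v$ such that
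\[
 v_o=1,\qquad (Pv)_o=z\xi,\qquad (Pv)_i=zv_i\quad(i\ne o).
\]
Let $\mathcal R$ be the set of return values. By hypothesis, $1\notin\mathcal R$.

We have $0\in\mathcal R$: let the root lead to a separate closed cycle of permitted length, on which $v=0$. The set $\mathcal R$ is also convex. Given two examples, identify their roots and use a convex combination of the two root rows. A simple cycle visits the root at most once, so it stays in one of the two examples. It follows that $\mathcal R$ does not meet $[1,\infty)$.

Now let $k\in\Lambda$. For $1\le j<k$, choose $\xi_j\in\mathcal R$ and $t_j\ge0$, and put $g_j=1+t_j(1-\xi_j)$. These numbers are nonzero by the preceding paragraph. We claim that
\begin{equation}\label{eq:closure}
 \frac{z^{-k}}{g_1\cdots g_{k-1}}\in\mathcal R .
\end{equation}
Take states $o_1,\ldots,o_k$, with root $o=o_k$, and give the arrow $o\to o_1$ weight one. For $j<k$, attach a separate example for $\xi_j$ with root $o_j$. Multiply its root row by $t_j/(1+t_j)$, and add the arrow $o_j\to o_{j+1}$ with weight $1/(1+t_j)$. The matrix is stochastic, and its only new cycle has length $k$.

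Define $v_{o_k}=1$ and $v_{o_j}=v_{o_{j+1}}/(zg_j)$. On the example attached at $o_j$, use its own vector multiplied by $v_{o_j}$. For $j<k$,
\[
 (Pv)_{o_j}=\frac{t_jz\xi_j+zg_j}{1+t_j}\,v_{o_j}=zv_{o_j}.
\]
The equations at the other nonroot states are inherited. Finally, $(Pv)_o=v_{o_1}=z^{1-k}/(g_1\cdots g_{k-1})$. This proves \eqref{eq:closure}.

Next we show that $\mathcal R$ meets both open half-planes $\pm\operatorname{Im}\xi>0$. Otherwise, after conjugation if necessary, $\operatorname{Im}\xi\le0$ on $\mathcal R$. Each $z^{-k}$ with $k\in\Lambda$ belongs to $\mathcal R$ and has modulus greater than one, so none is a positive real number. By hypothesis, at least one is therefore nonreal. For $k=\max\Lambda$, write $z^{-k}=Re^{-i\omega}$ with $R>1$ and $0<\omega\le\pi$. If $\omega<\pi$, put $\xi_0=z^{-k}$. If $\omega=\pi$, choose any nonreal $\xi_0\in\mathcal R$. In both cases
\[
 \Arg(1-\xi_0)>(\pi-\omega)/2 .
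\]
For $\omega<\pi$ this holds because $\Arg(1-Re^{-i\omega})$ increases with $R$ and equals $(\pi-\omega)/2$ at $R=1$. We can thus choose $g=1+t(1-\xi_0)$ with argument slightly greater than $(\pi-\omega)/2$. Since $k\ge3$, \eqref{eq:closure} gives $z^{-k}/g^2\in\mathcal R$. This number has positive imaginary part, a contradiction.

Let $S$ be the closure of the convex cone $\{t(1-\xi):t\ge0,\ \xi\in\mathcal R\}$. The convex set $1-\mathcal R$ omits zero, so $S$ lies in a closed half-plane bounded by a line through zero. Moreover, $S$ contains $1$ and points on both sides of the real axis. Hence $S=S(\varphi,\chi)$ with $0<\varphi\le\chi<\pi$. Since $\mathcal R\subseteq1-S$ and $0\notin1+S$, passing to limits in \eqref{eq:closure} gives \eqref{eq:invariant}.
\end{proof}

\section{The bound on the modulus}\label{sec:modulus}

Let $h=-\log\sin$ on $(0,\pi)$, and put
\[
 H_\gamma(u)=h(\gamma-u)-h(\gamma)\qquad(\gamma-\pi<u<\gamma).
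\]
This function is convex, with $H_\gamma(0)=0$ and $H_\gamma'(u)=\cot(\gamma-u)$. The inequality $\ell_\gamma(\zeta)\ge1$ says that $u=\Arg\zeta$ lies in the displayed interval and $\log|\zeta|\ge H_\gamma(u)$. In this notation,
\begin{equation}\label{eq:logF}
 -k\log F_k(T;\varphi,\chi)=
 \begin{cases}
 H_\chi(T),&0\le T\le\sigma,\\
 kH_\varphi\bigl((T-\sigma)/k\bigr)+H_\chi(\sigma),&\sigma\le T<\sigma+k\varphi .
 \end{cases}
\end{equation}
We will use the bounds
\begin{equation}\label{eq:slopes}
 H_\varphi'\ge\cot\varphi\ \text{ on }[0,\varphi),\qquad
 H_\chi(T)\le T\cot\varphi\ \text{ for }0\le T\le\sigma .
\end{equation}

\begin{lemma}\label{lem:explicit}
The sector $S(\varphi,\chi)$ is invariant for $z=\rho e^{i\theta}$ if and only if $\rho\ge M(\theta;\varphi,\chi)$.
\end{lemma}
\begin{proof}
Conjugation replaces $(\theta,T,\varphi,\chi)$ by $(-\theta,-T,\pi-\chi,\pi-\varphi)$. In both directions we may therefore assume that the angle $T$ under consideration is nonnegative.

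Suppose the sector is invariant. Let $k\in\Lambda$ and $T\equiv-k\theta$, with $0\le T<\sigma+k\varphi$. If $T\le\sigma$, take every $g_j=1$. The inequality $\ell_\chi(z^{-k})\le1$ is then $\rho\ge F_k(T;\varphi,\chi)$. If $T>\sigma$, put $u=(T-\sigma)/k\in(0,\varphi)$ and take
\[
 g_1=\cdots=g_{k-1}=\frac{\sin\varphi}{\sin(\varphi-u)}\,e^{iu},
\]
a point on the upper edge of $1+S$. The quotient $\xi$ in \eqref{eq:invariant} has argument $T-(k-1)u=\sigma+u$. Hence
\[
 1\ge\ell_\chi(\xi)=\rho^{-k}\frac{\sin^k(\varphi-u)}{\sin^{k-1}\!\varphi\,\sin\chi},
\]
which is again $\rho\ge F_k(T;\varphi,\chi)$.

Suppose the sector is not invariant. Then $z^{-k}=g_1\cdots g_{k-1}\xi$, where $k\in\Lambda$, $g_j\in1+S$, and $\ell_\gamma(\xi)>1$ for some $\gamma\in\{\varphi,\chi\}$. Let $u_1,\ldots,u_k$ be the principal arguments of $g_1,\ldots,g_{k-1},\xi$. Their sum $T$ is congruent to $-k\theta$, and we assume $T\ge0$. We have
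\begin{equation}\label{eq:sum}
 -k\log\rho>\sum_{j<k}\max\{H_\varphi(u_j),H_\chi(u_j)\}+H_\gamma(u_k).
\end{equation}
We show that $T<\sigma+k\varphi$ and that the right side is at least the value in \eqref{eq:logF}. This gives $\rho<F_k(T;\varphi,\chi)$, as required.

If $\gamma=\varphi$, then $T<k\varphi$, and Jensen's inequality bounds the right side of \eqref{eq:sum} below by $kH_\varphi(T/k)$. For $T\le\sigma$, \eqref{eq:slopes} gives $kH_\varphi(T/k)\ge T\cot\varphi\ge H_\chi(T)$. For $T\ge\sigma$, it gives
\[
 kH_\varphi(T/k)\ge kH_\varphi\bigl((T-\sigma)/k\bigr)+\sigma\cot\varphi
 \ge kH_\varphi\bigl((T-\sigma)/k\bigr)+H_\chi(\sigma).
\]

If $\gamma=\chi$ and $T\ge\sigma$, consider the $k$ numbers $\varphi-u_1,\ldots,\varphi-u_{k-1},\chi-u_k$ in $(0,\pi)$. Their mean is $\varphi-(T-\sigma)/k$, which is therefore positive. Jensen's inequality for $h$ gives the lower bound
\[
 kh\bigl(\varphi-(T-\sigma)/k\bigr)-(k-1)h(\varphi)-h(\chi),
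\]
and this is the second value in \eqref{eq:logF}.

If $\gamma=\chi$ and $T\le\sigma$, put $\kappa=\cot(\chi-T)\in[\cot\chi,\cot\varphi]$. The maximum in \eqref{eq:sum} is at least $\max\{u_j\cot\varphi,u_j\cot\chi\}\ge\kappa u_j$. Also $H_\chi(u_k)\ge H_\chi(T)+\kappa(u_k-T)$. The sum of these lower bounds is $H_\chi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lengths}]
If $z^k<0$ for all $k\in\Lambda$, each factor $-\wt(C)z^{-|C|}$ in the cycle expansion of $\det(I-P/z)$ is positive. The determinant is then at least one.

Consider any other ray. If $\rho>L_\Lambda(\theta)$, continuity of $M$ gives angles $\varphi<\chi$ with $M(\theta;\varphi,\chi)\le\rho$. Lemma~\ref{lem:explicit} and Proposition~\ref{prop:exclude} show that $z\notin\Omega(\Lambda)$. Conversely, if $z\notin\Omega(\Lambda)$, Proposition~\ref{prop:realize} and Lemma~\ref{lem:explicit} give $\rho\ge L_\Lambda(\theta)$.
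\end{proof}

\section{Farey reduction and completion}\label{sec:farey}

From now on, $\Lambda=\{1,\ldots,n\}$ with $n\ge3$, and $\theta$ is as in \eqref{eq:AB}. Let $\mathcal D$ be the convex set of pairs $0<\varphi\le\chi<\pi$ with $\sigma\le\min\{A,B\}$. On $\mathcal D$ put
\[
 X=\varphi-\frac{B-\sigma}{s},\qquad Y=\chi+\frac{A-\sigma}{q}.
\]
These definitions are the first two equations of \eqref{eq:system}. They give $X\le\varphi\le\chi\le Y$, with $X<\chi$ and $\varphi<Y$. Define
\[
 f_+=F_s(B;\varphi,\chi)=\frac{\sin X}{(\sin\varphi)^{1-1/s}(\sin\chi)^{1/s}},\qquad
 f_-=F_q(-A;\varphi,\chi)=\frac{\sin Y}{(\sin\varphi)^{1/q}(\sin\chi)^{1-1/q}},
\]
where the first quotient is replaced by zero if $X\le0$ and the second by zero if $Y\ge\pi$. Write $x,a,b,y$ for the cotangents of $X,\varphi,\chi,Y$. Where the respective function is positive, its gradient in $(\varphi,\chi)$ is given by
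\begin{equation}\label{eq:gradients}
 s\nabla\log f_+=\bigl((s-1)(x-a),\ x-b\bigr),\qquad
 q\nabla\log f_-=-\bigl(a-y,\ (q-1)(b-y)\bigr).
\end{equation}

There is a point of $\mathcal D$ with $\sigma=0$ and $X+Y=\pi$. At this point $Y-X=A/q+B/s=2\pi/(qs)$, and
\begin{equation}\label{eq:chord}
 f_+=f_-=C_n(\theta):=\frac{\cos(\pi/(qs))}{\cos\bigl(\theta-\pi(p/q+r/s)\bigr)}<1 .
\end{equation}
The number $C_n(\theta)$ is the radius of the chord from $e^{2\pi ip/q}$ to $e^{2\pi ir/s}$.

\subsection{Only two cycle lengths matter}

\begin{lemma}\label{lem:two}
At each point of $\mathcal D$ where $\max\{f_+,f_-\}<1$, we have $M=\max\{f_+,f_-\}$. Moreover,
\[
 L_\Lambda(\theta)=\inf_{\mathcal D}\max\{f_+,f_-\}.
\]
\end{lemma}
\begin{proof}
Let $T=2\pi j-k\theta$ with $j\in\mathbb Z$ and $1\le k\le n$. Then $T\ne0$. Suppose $T>0$. Farey adjacency gives $j/k\ge r/s$, so the integers $\mu=qj-pk$ and $\nu=sj-rk$ satisfy $\mu\ge1$ and $\nu\ge0$. Since $k=\mu s-\nu q$ and $T=\mu B+\nu A$,
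\[
 T\ge B,\qquad T/k\ge B/s .
\]
Consequently,
\[
 u:=\frac Tk\Bigl(1-\frac\sigma T\Bigr)\ \ge\ u_0:=\frac Bs\Bigl(1-\frac\sigma B\Bigr)\ \ge0 .
\]
If $u\ge\varphi$, then $F_k(T;\varphi,\chi)=0$. Otherwise put $\kappa=H_\varphi(u_0)/u_0$, with $\kappa=\cot\varphi$ when $u_0=0$. Convexity gives $H_\varphi(u)\ge\kappa u$ and $\kappa\ge\cot\varphi$. By \eqref{eq:slopes}, the number $\eta=\kappa\sigma-H_\chi(\sigma)$ is nonnegative. Now \eqref{eq:logF} yields
\[
 -k\log F_k(T;\varphi,\chi)\ge\kappa T-\eta\ge\frac TB(\kappa B-\eta)
 =\frac TB(-s\log f_+)\ge-k\log f_+ .
\]
The last step uses $f_+<1$. Thus $F_k(T;\varphi,\chi)\le f_+$. For $T<0$, conjugation gives $F_k(T;\varphi,\chi)\le f_-$ in the same way. Since $f_+$ and $f_-$ are themselves among the terms defining $M$, the first assertion follows. Together with \eqref{eq:chord}, it gives $L_\Lambda\le\inf_{\mathcal D}\max\{f_+,f_-\}$.

For the reverse inequality we need only consider pairs with $\sigma>\min\{A,B\}$. By symmetry, assume $B\le A$. Increase $\varphi$ until $\sigma=B$, keeping $\chi$ fixed. This leaves $F_s(B;\varphi,\chi)$ unchanged. It does not increase $F_q(-A;\varphi,\chi)$. Indeed, while $\sigma\ge A$, the $q$th power of this function is $\cos A+\cot\varphi\sin A$, with $A<\pi$; while $\sigma\le A$, we use \eqref{eq:gradients}. We reach a point of $\mathcal D$ where $\max\{f_+,f_-\}$ is at most the original value of $M$.
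\end{proof}

\subsection{The optimal sector}

Assume $p\ne0$. Then $q,s\ge2$ are coprime, so $(q-1)(s-1)\ge2$ and $q+s\ge5$. Also $A,B<\pi$. Put
\[
 \varepsilon=1-\frac1q-\frac1s>0,\qquad \delta=\frac{2\pi}{q+s}<\frac\pi2 .
\]
From $sA+qB=2\pi$ we get $\sigma\le\delta$ on $\mathcal D$. Hence
\begin{equation}\label{eq:width}
 Y-X=\frac{2\pi}{qs}+\varepsilon\sigma\le\frac{2\pi}{qs}+\varepsilon\delta=\delta .
\end{equation}
In particular, $f_+$ and $f_-$ never vanish together.

\begin{proposition}\label{prop:optimal}
If $p\ne0$, the function $\max\{f_+,f_-\}$ has a unique minimizer on $\mathcal D$. It satisfies $0<\sigma<\min\{A,B\}$. Together with the minimum value $L$, it is the only solution of \eqref{eq:system} with $L>0$ and $0<X<\varphi<\chi<Y<\pi$.
\end{proposition}
\begin{proof}
On $\mathcal D$ we have $\varphi+A/q\le Y\le\varphi+A$. Thus $f_-\to\infty$ as $\varphi\to0$. Similarly, $f_+\to\infty$ as $\chi\to\pi$. A minimizer therefore exists, and the minimum $L$ is positive. By \eqref{eq:gradients}, increasing both angles equally increases $f_+$ and decreases $f_-$, strictly wherever they are positive. So $f_+=f_-=L$ at a minimizer, and $0<X$, $Y<\pi$ there.

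At each boundary point of $\mathcal D$ with $f_\pm>0$, some inward direction decreases both functions. If $\sigma=0$, then $a=b$, and we use $(-1,t)$ with $1/(q-1)<t<s-1$. If $\sigma=B$, then $x=a$, and we use $(1,-t)$ with small $t>0$. If $\sigma=A$, then $y=b$, and we use $(t,-1)$ with small $t>0$. Hence a minimizer is interior, and $X<\varphi<\chi<Y$. The two gradients must be parallel there, since otherwise some direction again decreases both functions. By \eqref{eq:gradients}, this means
\begin{equation}\label{eq:cross}
 (x-b)(a-y)=(q-1)(s-1)(x-a)(b-y).
\end{equation}
The formula for a difference of cotangents turns \eqref{eq:cross} into the last equation of \eqref{eq:system}.

Conversely, a solution of \eqref{eq:system} in the stated range is an interior point of $\mathcal D$ at which $f_+=f_->0$ and the gradients point in opposite directions. Move from it along a segment to any other point of $\mathcal D$. One of $\log f_\pm$ has nonnegative initial derivative. By symmetry, suppose it is $\log f_+$. Let primes denote derivatives along the segment, and put $\lambda=1/s$. Then $X'=(1-\lambda)\varphi'+\lambda\chi'$, and
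\begin{align*}
 (\log f_+)'&=xX'-(1-\lambda)a\varphi'-\lambda b\chi',\\
 (\log f_+)''&=(1-\lambda)(1+a^2)\varphi'^2+\lambda(1+b^2)\chi'^2-(1+x^2)X'^2 .
\end{align*}
Wherever the first derivative vanishes, these formulas give
\[
 (\log f_+)''=\lambda(1-\lambda)\bigl[(\varphi'-\chi')^2+(a\varphi'-b\chi')^2\bigr].
\]
This is positive, because $a\ne b$ on the segment except possibly at its far end. The first derivative is therefore positive just after the start and cannot return to zero before the far end. So $f_+$ remains positive and increases strictly along the whole segment. The given solution is thus the unique minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a ray through a root of unity of order at most $n$, the unit segment lies in $\Theta_n$, and no eigenvalue has modulus greater than one. On the remaining rays, $\Omega_n$ has no point of modulus one, by the first fact in Section~\ref{sec:cover}. Since $0\in\Theta_n$, it remains to treat $0<\rho<1$. Theorem~\ref{thm:lengths} applies to every ray, because $1,2\in\Lambda$.

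If $p=0$, then $q=1$ and $s=n$. Lemma~\ref{lem:two} and \eqref{eq:chord} give $L_\Lambda(\theta)\le C_n(\theta)$, so all radii above $C_n(\theta)$ are excluded. The radii up to $C_n(\theta)$ lie in the regular $n$-gon, which is contained in $\Theta_n$. This proves (a).

If $p\ne0$, Lemma~\ref{lem:two} and Proposition~\ref{prop:optimal} identify $L_n(\theta)$ with $L_\Lambda(\theta)$. All smaller radii are attained, by Theorem~\ref{thm:lengths}. At the minimizer we have $\varphi<\chi$ and $M=L_n(\theta)$. Lemma~\ref{lem:explicit} and Proposition~\ref{prop:exclude} therefore exclude every $\rho\ge L_n(\theta)$, including equality. Since $K_n(\theta)e^{i\theta}\in\Theta_n\subseteq\Omega_n$, and since the point used in \eqref{eq:chord} is not the minimizer,
\[
 K_n(\theta)<L_n(\theta)<C_n(\theta)<1 .
\]

Continuity of $L_n$ is proved in Corollary~\ref{cor:continuity} below. As $L_n$ is positive and $\Omega_n$ is symmetric under conjugation, the description of the boundary follows.
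\end{proof}

To obtain \eqref{eq:ito}, note that $\cot\gamma-i=e^{-i\gamma}/\sin\gamma$. For $z=Le^{i\theta}$, the first four equations of \eqref{eq:system} become
\[
 z^s(x-i)^s=(a-i)^{s-1}(b-i),\qquad z^q(y-i)^q=(a-i)(b-i)^{q-1}.
\]
Put
\[
 \tau=\frac{b-i}{a-i},\qquad \alpha=\frac{x-a}{x-b},\qquad \beta=\frac{b-y}{a-y}.
\]
Then $(x-i)/(a-i)=(1-\alpha\tau)/(1-\alpha)$ and $(y-i)/(b-i)=(1-\beta/\tau)/(1-\beta)$. Substitution gives the first two equations of \eqref{eq:ito}, and \eqref{eq:cross} is the third.

\section{Farey asymptotics}\label{sec:asymptotic}

The following estimate is the counterpart for $\Omega_n$ of the uniform asymptotic formula for $\Theta_n$ in \cite{VG}.

\begin{theorem}[Two-sided estimate]\label{thm:estimate}
Let $n\ge3$ and $p\ne0$, and put
\[
 E=\frac{AB}{2qs}+\frac{AB}{4\pi}\cdot\frac{(1-1/q-1/s)^2}{(1-1/q)/A+(1-1/s)/B}.
\]
Then
\[
 E\le-\log L_n(\theta)\le E\sec^2\frac{2\pi}{q+s}.
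\]
In particular, $1-L_n(\theta)=E\,\bigl(1+O(n^{-2})\bigr)$, with an absolute implied constant.
\end{theorem}
\begin{proof}
Take a point of $\mathcal D$ with $f_\pm>0$. The weights $\lambda_+=sA/(2\pi)$ and $\lambda_-=qB/(2\pi)$ sum to one. For a function $\psi$ on $[X,Y]$, define
\[
 J(\psi)=\lambda_+\Bigl[\psi(X)-\bigl(1-\tfrac1s\bigr)\psi(\varphi)-\tfrac1s\psi(\chi)\Bigr]
 +\lambda_-\Bigl[\psi(Y)-\tfrac1q\psi(\varphi)-\bigl(1-\tfrac1q\bigr)\psi(\chi)\Bigr].
\]
Thus $J(h)=-\lambda_+\log f_+-\lambda_-\log f_-$. Since $\lambda_+B/s=\lambda_-A/q$, the functional $J$ vanishes on affine functions. If $\psi$ is convex, subtract the affine function that agrees with it at $X$ and $Y$. The difference is nonpositive at $\varphi$ and $\chi$, so $J(\psi)\ge0$.

For $\psi_0(t)=t^2/2$, direct expansion gives
\[
 J(\psi_0)=\frac{AB}{2\pi}\Bigl(\frac{\pi}{qs}+\varepsilon\sigma-\frac{W\sigma^2}{2}\Bigr),
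 \qquad W=\frac{1-1/q}{A}+\frac{1-1/s}{B}.
\]
This depends only on $\sigma$. Its maximum is $E$, attained at $\sigma_*=\varepsilon/W\in(0,\min\{A,B\})$.

Fix $\sigma=\sigma_*$ and translate both angles. We have $f_+=0<f_-$ when $\varphi$ is near zero, and $f_-=0<f_+$ when $\chi$ is near $\pi$. At some intermediate point, $f_+=f_->0$. Since $h-\psi_0$ is convex, at that point
\[
 -\log L_n(\theta)\ge-\log f_+=J(h)\ge J(\psi_0)=E .
\]

For the upper bound, work at the minimizer. If $X\ge\pi/2$, then $\sin X$ exceeds both $\sin\varphi$ and $\sin\chi$, giving $f_+>1$. Hence $X<\pi/2$, and similarly $Y>\pi/2$. By \eqref{eq:width},
\begin{equation}\label{eq:compact}
 [X,Y]\subseteq[\pi/2-\delta,\ \pi/2+\delta].
\end{equation}
On this interval $h''\le\sec^2\delta$, so $\psi_0\sec^2\delta-h$ is convex. Therefore
\[
 -\log L_n(\theta)=J(h)\le J(\psi_0)\sec^2\delta\le E\sec^2\delta .
\]

Finally, $\delta<2\pi/n$. Using \eqref{eq:width}, $AB\le\pi^2/(qs)$, and $qs>q+s>n$, we get
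\[
 E=\frac{AB}{4\pi}\Bigl(\frac{2\pi}{qs}+\varepsilon\sigma_*\Bigr)\le\frac{AB\delta}{4\pi}=O(n^{-2}).
\]
The relative estimate for $1-L_n(\theta)$ follows.
\end{proof}

\begin{corollary}\label{cor:continuity}
The function $L_n$ is continuous on $[0,\pi]$.
\end{corollary}
\begin{proof}
On the first Farey interval, the formula in (a) is continuous and equals one at both ends. Inside any other interval, \eqref{eq:compact} shows that $L_n$ is the minimum of the continuous function $M$ over a fixed compact set of pairs $(\varphi,\chi)$. It is therefore continuous there. At an endpoint, $AB\to0$, so $E\to0$ and $L_n\to1$.
\end{proof}

\begin{corollary}
Suppose $\theta/(2\pi)\in(0,1/2)$ is badly approximable: there is $c>0$ with $|\theta/(2\pi)-j/k|\ge c/k^2$ for all fractions $j/k$. Then, as $n\to\infty$,
\[
 1-L_n(\theta)\asymp n^{-3},\qquad 1-C_n(\theta)\asymp n^{-4},
\]
with constants depending only on $\theta$.
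\end{corollary}
\begin{proof}
For large $n$ we have $p\ne0$. The hypothesis gives $2\pi c/q\le A<2\pi/s$ and $2\pi c/s\le B<2\pi/q$. Hence $q\asymp s\asymp n$ and $A\asymp B\asymp n^{-1}$. The two terms of $E$ then have orders $n^{-4}$ and $n^{-3}$. By \eqref{eq:chord}, $1-C_n(\theta)$ is comparable to $\sin(A/(2q))\sin(B/(2s))$, which has order $n^{-4}$.
\end{proof}

At such angles, $1-K_n(\theta)$ also has order $n^{-3}$ \cite{VG}. Bounding the longest cycle therefore forces a gap of the same order as bounding the size of the matrix, while every convex inclusion region loses a factor of order $n$.

\end{document}
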